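\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\V}{\mathsf{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}_{\V\times[\ell]}(R^q)}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Flip}{Flip}
\DeclareMathOperator{\row}{row}

\title{A Short Proof of the Periodicity of\\ $P$-Strict Promotion on $\V\times[\ell]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be the three-element poset in which $A$ lies below two incomparable
elements $B$ and $C$. Adenbaum proved that on $P$-strict labelings of
$\V\times[\ell]$ with labels in $[q]$, the $q$th power of promotion exchanges
$B$ and $C$, so that promotion has order $2q$. His proof is a reduction to a
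theorem of Hopkins and Rubey on Kreweras words. We give a short proof of both
theorems from the definitions. The idea is to attach to each word a set of
binary vectors which determines the positions of the letter $A$, and which
promotion rotates.
\end{abstract}

\section{Introduction}

Promotion on semistandard tableaux was extended by Bernstein, Striker, and
Vorland~\cite{BSV21} to labelings of $P\times[\ell]$, for any finite poset $P$,
under the name \emph{$P$-strict promotion}. They related it to the
piecewise-linear rowmotion of Einstein and Propp~\cite{EP}. Both actions are
defined in Section~\ref{sec:background}.

Few posets are known on which these actions have a small order, and the posets
$\V\times[k]$ are among them. Hopkins and Rubey~\cite{HR} determined the order
of promotion on their linear extensions, and Plante and Roby~\cite{PR} that of
rowmotion on their order ideals. Hopkins~\cite{Hop} conjectured that
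piecewise-linear rowmotion on $\V\times[k]$ has order $2(k+2)$. The conjecture
was recast in terms of $P$-strict promotion in~\cite{BSV24} and proved in that
form by Adenbaum~\cite{Ade}. His result is Theorem~\ref{thm:main} below.

The proof in~\cite{Ade} decomposes a labeling into noncrossing layers and shows
that promotion can be computed one layer at a time. It goes on to show that
certain \emph{double arcs} rotate, are never created, and may be deleted. What
remains is standardized to a Kreweras word. Periodicity is then supplied by the
main theorem of~\cite{HR}, whose proof follows trips through an arc diagram.

Our proof needs no layer decomposition, no deletion of double arcs, and no
trips, and it assumes no result from~\cite{Ade} or~\cite{HR}. There are two
changes. First, we write the end of a double arc as a single letter $D$, so that
one rule promotes all words. Second, we obtain periodicity from a binary code
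built by taking partial sums. This code rotates because, over $\F_2$, adding the
same term twice has no effect (Lemma~\ref{lem:code}).

Several ingredients are borrowed. The arcs, and the study of how promotion
changes them, come from~\cite{HR}, and our sequence of types is a variant of the
sequence $\varepsilon_w$ used there. Blocks, double arcs, and standardization
come from~\cite{Ade}, which notes that similar diagrams appear in~\cite{Ber}.
Our Lemma~\ref{lem:blocks} extends the standardization lemma of~\cite{Ade} to
words with double arcs. The code was suggested by the plabic graphs
of~\cite{HR}: Postnikov~\cite{Pos} associates to a plabic graph subspaces from
which its trip permutation can be read, and these subspaces can be described by
linear relations at the vertices (see~\cite{AG}). None of that theory is needed
here, and to our knowledge the code has not been used for this problem before.

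Section~\ref{sec:background} contains the definitions and the statement of the
theorem. Section~\ref{sec:proof} contains the proof, followed by the application
to rowmotion.

\section{Background}\label{sec:background}

Fix $\ell\ge1$ and $q\ge3$. We write $\Flip$ for the operation of exchanging $B$
and $C$, whether it acts on labelings or on words.

\subsection{$P$-Strict Promotion}

We need the definitions of~\cite{BSV21,BSV24} only for $P=\V$.

\begin{definition}
The set $\LL$ of \emph{$P$-strict labelings} consists of the maps
$f\colon\V\times[\ell]\to[q]$ that weakly increase along each \emph{fiber}
$F_p=\{p\}\times[\ell]$ and satisfy $f(A,i)<f(B,i)$ and $f(A,i)<f(C,i)$ in each
\emph{layer} $i\in[\ell]$.
\end{definition}

\begin{definition}
A label of $f$ is \emph{raisable} (\emph{lowerable}) if it is larger (smaller)
in some element of $\LL$ that agrees with $f$ on the other two fibers. For
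$1\le j<q$, call the raisable labels $j$ and the lowerable labels $j+1$
\emph{free}. The \emph{Bender--Knuth involution} $\tau_j$ rewrites the free
labels of each fiber, in weakly increasing order, so that the numbers of $j$'s
and of $(j+1)$'s among them are exchanged. \emph{Promotion} is
$\Pro=\tau_{q-1}\circ\cdots\circ\tau_1$.
\end{definition}

\begin{theorem}[\cite{Ade}]\label{thm:main}
On $\LL$ we have $\Pro^q=\Flip$, and the order of $\Pro$ is $2q$.
\end{theorem}

A labeling is determined by its \emph{counts} $a_j,b_j,c_j$ for $0\le j\le q$,
the numbers of labels at most $j$ in $F_A,F_B,F_C$. Strictness in the layers
says exactly that $b_{j+1},c_{j+1}\le a_j$. In these coordinates $\tau_j$ is a
product of toggles~\cite[Lemma 2.11]{BSV21}. We include the verification.

\begin{lemma}\label{lem:counts}
If $f$ has counts $a_j,b_j,c_j$, then the counts of $\Pro(f)$ are determined by
$a'_0=b'_0=c'_0=0$ and, for $1\le j<q$,
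\begin{equation}\label{eq:rec}
\begin{aligned}
a'_j&=\max(a'_{j-1},b_{j+1},c_{j+1})+a_{j+1}-a_j,\\
b'_j&=b'_{j-1}+\min(b_{j+1},a'_{j-1})-b_j,\\
c'_j&=c'_{j-1}+\min(c_{j+1},a'_{j-1})-c_j.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
In $F_A$ every label $j+1$ is lowerable, and a label $j$ in layer $i$ is
raisable exactly when $i>\max(b_{j+1},c_{j+1})$. In $F_B$ every label $j$ is
raisable, and a label $j+1$ in layer $i$ is lowerable exactly when
$i\le a_{j-1}$. The free labels of $F_A$ and $F_B$ therefore occupy the layers
\[
\max(a_{j-1},b_{j+1},c_{j+1})<i\le a_{j+1}
\qquad\text{and}\qquad
b_{j-1}<i\le\min(b_{j+1},a_{j-1}),
\]
respectively, and $F_C$ behaves like $F_B$. So $\tau_j$ subtracts each of
$a_j,b_j,c_j$ from the sum of the two corresponding bounds, and changes no other
count. When $\tau_j$ is applied in the course of $\Pro$, the counts of index
$j-1$ have their final values, while those of index $j$ and $j+1$ have their
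initial values.
\end{proof}

\subsection{Rowmotion}

The \emph{order polytope} $\mathcal O(P)$ of a finite poset $P$ is the set of
order-preserving maps $g\colon P\to[0,1]$. The \emph{toggle} $\theta_p$ changes
only the value at $p$, replacing it by
\[
\max_{r\lessdot p}g(r)+\min_{r\gtrdot p}g(r)-g(p),
\]
where an empty maximum is $0$ and an empty minimum is $1$. Toggles are
continuous involutions, and two of them commute unless one of the two elements
covers the other. \emph{Piecewise-linear rowmotion}~\cite{EP} is
$\row=\theta_{p_1}\circ\cdots\circ\theta_{p_n}$, for any linear extension
$(p_1,\dots,p_n)$ of $P$.

\subsection{Kreweras Words}

A \emph{Kreweras word} is a word in $A,B,C$ that becomes a balanced string of
parentheses, with $A$ as the left parenthesis, both when its $C$'s are erased
and when its $B$'s are erased. These words encode the linear extensions of the
posets $\V\times[n]$. Their promotion, as described in~\cite{HR}, deletes the
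initial $A$, moves the nearer of its two partners to the end of the word, and
writes $A$ in the vacated place.

\section{Proof of Main Theorem}\label{sec:proof}

We first add a letter to Kreweras words, then prove that promotion of the new
words is periodic, and finally cut the words into blocks to recover $P$-strict
labelings.

\subsection{Extended Kreweras Words}

In a word on the letters $A,B,C,D$, call the positions of the $A$'s
\emph{openers} and the other positions \emph{closers}. The map $\Flip$ fixes $A$
and $D$.

\begin{definition}
An \emph{extended Kreweras word} is a word in $A,B,C,D$ with $\ell$ openers and
the following properties.
\begin{enumerate}
\item It is balanced when $A$ is read as a left parenthesis, $B$ and $D$ are
read as right parentheses, and $C$ is ignored. The matched pairs of positions
are its \emph{$B$-arcs}.
\item The same holds with $B$ and $C$ exchanged, giving the \emph{$C$-arcs}.
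\item The two arcs ending at any $D$ start at the same opener. They form a
\emph{double arc}.
\end{enumerate}
Each closer $r$ is thus joined to a single opener $o(r)$. For an opener $s$, let
$\iota(s)$ be the first closer joined to $s$.
\end{definition}

Recall that the matching of parentheses is the only way to pair each left
parenthesis with a later right parenthesis without crossings. A $B$-arc may, of
course, cross a $C$-arc.

Let $w$ be an extended Kreweras word of length $N$, and let $X$ be its letter in
position $p=\iota(1)$. Define the subwords $u,v$ and the word $\partial w$ by
\[
w=A\,u\,X\,v,\qquad \partial w=u\,A\,v\,X.
\]
When comparing these words we let $u$ and $v$ keep their positions, so that
$\partial w$ occupies the positions $2,\dots,N+1$. The case $X=C$ is symmetric
to $X=B$ and will be left implicit.

\begin{lemma}\label{lem:arcs}
The word $\partial w$ is an extended Kreweras word. Its arcs are those of $w$,
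with the following changes.
\begin{enumerate}
\item[(a)] If $X=D$, no arc of $w$ passes over $p$. The double arc $(1,p)$ is
replaced by the double arc $(p,N+1)$.
\item[(b)] If $X=B$, the arcs of $w$ passing over $p$ are $C$-arcs
$(s_0,t_0),\dots,(s_m,t_m)$ with
\[
1=s_0<s_1<\dots<s_m<p<t_m<\dots<t_0.
\]
Each $(s_i,t_i)$ is replaced by the $C$-arc $(s_{i+1},t_i)$, where $s_{m+1}=p$,
and the $B$-arc $(1,p)$ is replaced by the $B$-arc $(p,N+1)$.
\end{enumerate}
For every opener $s\ne1$ of $w$, neither $\iota(s)$ nor the letter in that
position changes.
\end{lemma}

\begin{proof}
An arc passing over $p$ cannot have the same color as an arc $(1,p)$. This gives
the description of the arcs over $p$, and (a) follows. In (b), every $B$-arc
other than $(1,p)$ lies within $u$ or within $v$, and every $C$-arc other than
the $(s_i,t_i)$ passes over none of the displayed positions. So the proposed
arcs of each color do not cross, and they are the arcs of $\partial w$. No
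double arc is affected, since no $B$-arc passes over $p$. Finally, for
$1\le i\le m$ the $B$-arc of $s_i$ ends before $p$ and its $C$-arc ends after
$p$ in both words, so $\iota(s_i)$ is unchanged.
\end{proof}

\subsection{A Rotating Code}

\begin{definition}
Give each opener of $w$ a register that holds an element of $\F_2$. Read $w$
from left to right, producing a vector $x\in\F_2^N$ as follows.
\begin{itemize}
\item At an opener $r$, choose $x_r$ freely and store it in the register of $r$.
\item At a closer $r$, form the \emph{list} of $r$: the opener $o(r)$, followed
in order by the openers between $o(r)$ and $r$ that have an arc passing over
$r$. If their registers hold $z_0,\dots,z_n$, replace these values by the
partial sums $z_0,\ z_0+z_1,\ \dots,\ z_0+\dots+z_n$, and let $x_r$ be the last
of these sums.
\end{itemize}
The \emph{code} $K(w)$ is the set of the $2^\ell$ vectors obtained in this way.
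\end{definition}

The code determines the openers: $r$ is an opener if and only if two vectors of
$K(w)$ first differ in position $r$. As an example, $\partial$ sends $ABACCB$ to
$AACCBB$, and
\begin{align*}
K(ABACCB)&=\{(y,\ y,\ z,\ z,\ y+z,\ y+z) : y,z\in\F_2\},\\
K(AACCBB)&=\{(y,\ z,\ z,\ y+z,\ y+z,\ y) : y,z\in\F_2\}.
\end{align*}

\begin{lemma}\label{lem:code}
We have $K(\partial w)=\{(x_2,\dots,x_N,x_1) : x\in K(w)\}$.
\end{lemma}

\begin{proof}
Take the run on $w$ that produces a given $x\in K(w)$, and the run on
$\partial w$ that chooses $x_r$ at each opener $r$, including $p$. As both codes
have $2^\ell$ elements, it suffices to show that the second run produces
$(x_2,\dots,x_N,x_1)$.

By Lemma~\ref{lem:arcs}, a closer in $u$ has the same list in both words, and
this list lies in $u$. So the runs agree on $u$. If $X=D$, the same is true of
$v$. In that case the list of $p$ in $w$ is just $1$, and the list of $N+1$ in
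$\partial w$ is just $p$, so the last output is $x_p=x_1$.

Suppose $X=B$. Let $z_0=x_1,z_1,\dots,z_m$ be the values held by $s_0,\dots,s_m$
after $u$ is read, and put $e_i=z_0+\dots+z_i$. In $w$, reading $p$ stores $e_i$
at $s_i$ and outputs $x_p=e_m$. In $\partial w$, reading $p$ stores $e_m$ at $p$
and leaves $z_1,\dots,z_m$ in place.

A closer in $v$ other than the $t_i$ has the same list in both words, and this
list lies in $v$. Let $T_i$ be the sequence of openers in $v$ that have an arc
passing over $t_i$. The list of $t_i$ is
\[
(s_i,T_i)\ \text{ in } w,
\qquad\qquad
\begin{cases}
(p,T_m)&\text{if } i=m\\
(s_{i+1},p,T_i)&\text{if } i<m
\end{cases}
\ \text{ in } \partial w.
\]
Over $\F_2$ we have
\[
z_{i+1}+e_{i+1}=e_i.
\]
So as $t_m,t_{m-1},\dots,t_0$ are read in $\partial w$, the register of $p$
takes the values $e_m,e_{m-1},\dots,e_0$. In both runs, then, the partial sum
carried into $T_i$ is $e_i$. By induction along $v$, the two runs give the same
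outputs on $v$ and keep the same values in the registers of $v$. Finally, the
list of $N+1$ is just $p$, so the last output is $e_0=x_1$.
\end{proof}

For words with no $D$, the next statement is the theorem of Hopkins and
Rubey~\cite[Theorem 1.2]{HR}.

\begin{prop}\label{prop:words}
Every extended Kreweras word $w$ of length $N$ satisfies
$\partial^Nw=\Flip(w)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:code}, the words $w$ and $\partial^Nw$ have the same code, so
their $A$'s are in the same places.

Define the \emph{type} of a closer to be its letter, and the type of an opener
$s$ to be $\Flip$ of the letter at $\iota(s)$. By Lemma~\ref{lem:arcs}, every
position in $u$ or $v$ has the same type in $w$ and in $\partial w$. So does
$p$, since in $\partial w$ its first closer is the $C$ at $t_m$ if $X=B$, and
the $D$ at $N+1$ if $X=D$. Position $1$ of $w$ has type $\Flip(X)$, and position
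$N+1$ of $\partial w$ has type $X$. Thus $\partial$ acts on the sequence of
types by
\[
(\chi_1,\dots,\chi_N)\longmapsto(\chi_2,\dots,\chi_N,\Flip(\chi_1)).
\]
Hence $\partial^N$ flips every type, and in particular the letter of every
closer.
\end{proof}

\subsection{Blocks and Completing the Proof}

\begin{definition}
A \emph{blocked word} is an extended Kreweras word cut into $q$ possibly empty
blocks, $w=w_1|\cdots|w_q$, so that
\begin{equation}\label{eq:sorted}\tag{$*$}
\begin{gathered}
\text{if a closer $r$ is in the same block as $r-1$,}\\
\text{then $r-1$ is a closer and $o(r-1)>o(r)$.}
\end{gathered}
\end{equation}
In other words, each block consists of closers whose openers strictly decrease,
followed by openers. The labeling $f_w$ has one label $j$ in $F_A$ for each $A$
in $w_j$, one in $F_B$ for each $B$ or $D$ in $w_j$, and one in $F_C$ for each
$C$ or $D$ in $w_j$.
\end{definition}

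Every arc of a blocked word ends in a later block than the one in which it
starts, so $b_{j+1},c_{j+1}\le a_j$ and $f_w\in\LL$.

Conversely, every $f\in\LL$ has the form $f_w$. Let block $j$ consist of one
$B$, $C$, or $A$ for each label $j$ in the corresponding fiber, with the $A$'s
last. This gives a Kreweras word, because $b_{j+1},c_{j+1}\le a_j$. Now sort the
closers of each block by decreasing opener, carrying their arcs along, and fuse
any $B$ and $C$ of the block that share an opener into a $D$. Closers of one
color were already in this order, so arcs of the same color still do not cross,
and the result is a blocked word.

\begin{lemma}\label{lem:blocks}
Let $w$ be a blocked word and let $k=|w_1|$. Let $w'$ be the word $\partial^kw$,
cut into blocks of lengths $|w_2|,\dots,|w_q|,|w_1|$. Then $w'$ is a blocked
word and $f_{w'}=\Pro(f_w)$.
\end{lemma}

\begin{proof}
The first block is $A^k$. Put $p_i=\iota(i)$ for $i\le k$. The arcs of each
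color from $1,\dots,k$ are nested, so $p_1>\dots>p_k$. By Lemma~\ref{lem:arcs},
the $i$th application of $\partial$ deletes the $A$ at $i$, moves the letter at
$p_i$ to the end, and writes $A$ at $p_i$. We regard the moved letters as
forming a new block after $w_q$.

We first check that each such step $AuXv\mapsto uAvX$ preserves
\eqref{eq:sorted}. By Lemma~\ref{lem:arcs}, the relative order of the openers of
two closers in $u$, or of two closers in $v$, does not change. This leaves the
pairs involving $p_i$ or the last letter. Making $p_i$ an opener is harmless,
since a closer following it in its block would have had an opener before
$o(p_i)$, which is the first position of the word. If $i>1$, the last two
letters have openers $p_{i-1}>p_i$, as required. If $i=1$, the last letter is
alone in its block.

Now let $a_j,b_j,c_j$ and $a'_j,b'_j,c'_j$ be the counts of $f_w$ and $f_{w'}$.
We verify \eqref{eq:rec} for $1\le j<q$. Let $p_1,\dots,p_n$ be those $p_i$ that
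lie beyond $w_j$. The first $j$ blocks of $w$ lose $k$ openers and gain $k-n$,
so $a'_{j-1}=a_j-n$.

At the end of $w_j$, the $B$-arcs from $1,\dots,n$ are still open, and they are
the outermost open $B$-arcs. The closers of $w_{j+1}$ close $B$-arcs from the
inside out, and leave $a_j-b_{j+1}$ of them open. The same holds for $C$. So,
among the openers $1,\dots,n$, exactly the last $\beta$ have their $B$-arc
ending in $w_{j+1}$, and exactly the last $\gamma$ have their $C$-arc ending
there, where
\[
\beta=\max(0,\,n-a_j+b_{j+1})=\max(0,\,b_{j+1}-a'_{j-1}),
\qquad
\gamma=\max(0,\,c_{j+1}-a'_{j-1}).
\]
By \eqref{eq:sorted}, no opener is joined to two different closers of one block,
so each of these arcs ends at the corresponding $p_i$. Hence $w_{j+1}$ contains
$\max(\beta,\gamma)$ of the $p_i$. Of these, $\beta$ hold a $B$ or a $D$, and
$\gamma$ hold a $C$ or a $D$. Changing them to $A$'s turns $w_{j+1}$ into
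$w'_j$, and therefore
\begin{align*}
a'_j-a'_{j-1}&=a_{j+1}-a_j+\max(\beta,\gamma),\\
b'_j-b'_{j-1}&=b_{j+1}-b_j-\beta,\\
c'_j-c'_{j-1}&=c_{j+1}-c_j-\gamma.
\end{align*}
Substituting the values of $\beta$ and $\gamma$ gives \eqref{eq:rec}.
\end{proof}

For example, with $\ell=3$ and $q=4$, four applications of the lemma give
\begin{multline*}
AAA|DB|CB|C\ \mapsto\ AA|CA|C|BBD\ \mapsto\ AA|C|BBA|DC\\
\mapsto\ A|BAA|DC|BC\ \mapsto\ AAA|DC|BC|B.
\end{multline*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f=f_w$ for a blocked word $w$ of length $N$, and apply
Lemma~\ref{lem:blocks} $q$ times. The block lengths return to their original
order, and $\partial$ is applied $|w_1|+\dots+|w_q|=N$ times. By
Proposition~\ref{prop:words},
\[
\Pro^q(f)=f_{\Flip(w)}=\Flip(f).
\]
So the order of $\Pro$ divides $2q$. It is not $q$, since $\Flip$ moves the
labeling whose layers all equal $(1,2,3)$. It is a multiple of $q$, since by
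Lemma~\ref{lem:blocks} promotion shifts the set of labels in use by $-1$ modulo
$q$, and the set $\{1,2\}$, used when all layers equal $(1,2,2)$, first returns
after $q$ shifts. Hence the order is $2q$.
\end{proof}

\subsection{Consequences for Piecewise-Linear Rowmotion}

We finish by recovering Adenbaum's result on rowmotion. The argument is the case
$P=\V$ of the correspondence in~\cite{BSV21}.

\begin{prop}[\cite{Ade}]
For $k\ge1$ we have $\row^{k+2}=\Flip$ on $\mathcal O(\V\times[k])$, and $\row$
has order $2(k+2)$.
\end{prop}

\begin{proof}
Let $q=k+2$. The formulas
\[
g(A,i)=1-\frac{a_{q-1-i}}{\ell},\qquad
g(B,i)=1-\frac{b_{q-i}}{\ell},\qquad
g(C,i)=1-\frac{c_{q-i}}{\ell}
\]
identify $\LL$ with the points of $\mathcal O(\V\times[k])$ whose coordinates
lie in $\frac1\ell\mathbb Z$. By the proof of Lemma~\ref{lem:counts}, $\tau_j$
becomes the product of the toggles at those of $(A,q-1-j)$, $(B,q-j)$, $(C,q-j)$
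that exist. Thus $\Pro$ toggles every element once, with $(p,i+1)$ before
$(p,i)$, and with $(A,i)$ before $(B,i)$ and $(C,i)$. Writing
$\rho_p=\theta_{(p,1)}\circ\cdots\circ\theta_{(p,k)}$, we get
\[
\Pro=\rho_B\,\rho_C\,\rho_A,
\qquad
\row=\rho_A\,\rho_B\,\rho_C=\rho_A\circ\Pro\circ\,\rho_A^{-1}.
\]
Since $\rho_A$ commutes with $\Flip$, Theorem~\ref{thm:main} shows that on these
points $\row$ has order $2q$ and $\row^q=\Flip$. As $\ell$ varies these points
form a dense subset of the polytope, and $\row$ is continuous.
\end{proof}

\begin{thebibliography}{BSV24}

\bibitem[Ade25]{Ade}
B.~Adenbaum, On the order of $P$-strict promotion on $V\times[\ell]$,
\emph{Electron. J. Combin.} 32(2) (2025), \#P2.8. arXiv:2308.08757.

\bibitem[AG22]{AG}
S.~Abenda and P.~G.~Grinevich, Edge vectors on plabic networks in the disk and
amalgamation of totally non-negative Grassmannians, \emph{Adv. Math.} 406
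(2022), 108523.

\bibitem[Ber22]{Ber}
J.~Bernstein, Ph.D. thesis, North Dakota State University, 2022.

\bibitem[BSV21]{BSV21}
J.~Bernstein, J.~Striker, and C.~Vorland, $P$-strict promotion and $B$-bounded
rowmotion, with applications to tableaux of many flavors, \emph{Comb. Theory} 1
(2021).

\bibitem[BSV24]{BSV24}
J.~Bernstein, J.~Striker, and C.~Vorland, $P$-strict promotion and $Q$-partition
rowmotion: the graded case, \emph{European J. Combin.} 115 (2024).
arXiv:2205.04938.

\bibitem[EP21]{EP}
D.~Einstein and J.~Propp, Combinatorial, piecewise-linear, and birational
homomesy for products of two chains, \emph{Algebr. Comb.} 4 (2021).

\bibitem[Hop20]{Hop}
S.~Hopkins, Order polynomial product formulas and poset dynamics, 2020.
arXiv:2006.01568.

\bibitem[HR22]{HR}
S.~Hopkins and M.~Rubey, Promotion of Kreweras words, \emph{Selecta Math.
(N.S.)} 28 (2022). arXiv:2005.14031.

\bibitem[Pos06]{Pos}
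A.~Postnikov, Total positivity, Grassmannians, and networks, 2006.
arXiv:math/0609764.

\bibitem[PR24]{PR}
M.~Plante and T.~Roby, Rowmotion on the chain of V's poset and whirling
dynamics, preprint, 2024.

\end{thebibliography}
\end{document}
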